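\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mb}{\mathfrak{b}}
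\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Ringel--Hall Lie algebras and lattice vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an exceptional collection in a Hom-finite algebraic $2$-periodic triangulated category over $\C$, we prove that the Ringel--Hall Lie algebra generated by its objects maps onto the Lie algebra generated by the corresponding vertex operators of the Euler lattice. No bound on the homological dimension is needed. The same holds for formal configurations of even spherical objects and for a large class of quivers with relations. For acyclic quivers with arbitrary relations, the homomorphism takes the characteristic function of a projective moduli space of stable modules to its virtual fundamental class.\\
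MSC classification 2020: 17B67, 17B69, 16G20, 18G80, 14C17.
\end{abstract}
\maketitle

\section{Introduction}

Ringel~\cite{Rin} built the positive part of a simple Lie algebra from the extensions between representations of a Dynkin quiver. Riedtmann~\cite{Rie} and Schofield (see~\cite[\S10]{Lus}) gave a version over $\C$, in which counting is replaced by Euler characteristics. Peng--Xiao~\cite{PX} attached such a \emph{Ringel--Hall Lie algebra} to a $2$-periodic triangulated category; see~\cite{XXZ,FLX} for the version over $\C$. A quite different construction, due to Frenkel--Kac~\cite{FK} and Borcherds~\cite{Bor}, starts from an even lattice $L$, forms its vertex algebra $V_L$, and obtains the Lie algebra $V_L/\partial V_L$.

A category supplies the input for both constructions, the lattice being given by the Euler form. For a quiver without loops or relations both lead to the Kac--Moody algebra (see~\cite{FMV} for an explicit comparison in the tame case). For a tubular algebra both lead to an elliptic Lie algebra~\cite{LP,SY}. These comparisons rest on hereditary categories and on known presentations. In general no presentation of the Ringel--Hall Lie algebra is available, and new phenomena appear at once~\cite{Fu}. For instance, Fu--Yang~\cite{FY} showed that a single even spherical object gives a Lie algebra with infinite-dimensional centre.

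Whether the two constructions remain related is a question that arises in at least two places. One is Saito's programme~\cite{Sai} of attaching Lie algebras to singularities by way of triangulated categories. The other is Joyce's theory of enumerative invariants~\cite{GJT,J3}. There, virtual classes of moduli spaces live in a Lie algebra of the form $V/\partial V$, and obey the same wall-crossing formulae as characteristic functions do in the Ringel--Hall Lie algebra~\cite{J2}. We show that there is a homomorphism from one Lie algebra to the other. Let $I$ be a finite set. We work in either of two settings.

\begin{itemize}
\item[(A)] $Q$ is a finite quiver without loops on the vertex set $I$, with a finite list of relations. Each relation is a linear combination of paths of positive length with a common source and a common target. There are $a_{ij}$ arrows and $r_{ij}$ relations from $i$ to $j$. We assume that the arrows can be given integer weights so that all relations are homogeneous and those from a vertex to itself have nonzero weight. Let $E_i$ be the one-dimensional module at $i$.
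\item[(B)] $\Lambda=\bigoplus_{i\in I}\C e_i\oplus J$ is a finite-dimensional $\Z/2$-graded dg algebra. The $e_i$ are closed even orthogonal idempotents with sum $1$, and $J$ is a nilpotent dg ideal. Put $a_{ij}=\dim e_jJ^1e_i$ and $r_{ij}=\dim e_jJ^0e_i$. We assume that $a_{ii}=0$, and that $\C^*$ acts on $\Lambda$ by dg automorphisms fixing the $e_i$, with no nonzero invariants in any $e_iJe_i$. Let $E_i=e_i\Lambda$, an object of the $2$-periodic triangulated category $\per\Lambda$.
\end{itemize}
If all $r_{ii}$ vanish, the assumptions on weights hold trivially, with all weights zero. In particular, (A) includes all acyclic quivers with arbitrary relations.

Let $\HH$ be the Ringel--Hall Lie algebra generated by the characteristic functions $u_i$ of the $E_i$ (Section~\ref{ss:hall}). Let $L=\bigoplus_{i\in I}\Z\alpha_i$, with the forms
\[\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-a_{ij}+r_{ij},\qquad(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle.\]
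Thus $\langle-,-\rangle$ is the Tits form in case (A) and the Euler form in case (B). Let $\VV$ be the Lie subalgebra of $V_L/\partial V_L$ generated by the $e^{\alpha_i}$.

\begin{theorem}\label{t:main}
In both settings, the assignment $u_i\mapsto e^{\alpha_i}$ extends to a surjective homomorphism of Lie algebras $\Phi:\HH\to\VV$.
\end{theorem}

The Lie algebra $\HH$ depends on the relations themselves, through Euler characteristics of varieties which may be very singular. The quotient $\VV$ depends only on the integers $(\alpha_i,\alpha_j)$.

\begin{corollary}\label{c:main}
\begin{itemize}
\item[(a)] The conclusion of Theorem~\ref{t:main} holds for every finite exceptional collection in a Hom-finite triangulated category with a $\Z/2$-graded dg enhancement.
\item[(b)] Consider finitely many spherical objects of even nonzero dimensions in an algebraic triangulated category, pairwise non-isomorphic up to suspension. If the dg endomorphism algebra of their sum is formal with finite-dimensional cohomology, the conclusion holds for their images in the associated $2$-periodic category.
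\item[(c)] In all these cases, and in settings \textup{(A)} and \textup{(B)}, there are at least $\dim\VV_\bd$ non-isomorphic indecomposable objects which are iterated extensions of $d_i$ copies of each $E_i$.
\end{itemize}
\end{corollary}

Part (a) applies to the root category of any algebra with acyclic quiver, to exceptional collections on smooth projective varieties of any dimension, and to directed categories of vanishing cycles. The homomorphism has the following geometric meaning.

\begin{theorem}\label{t:vir}
In setting \textup{(A)}, suppose that all $r_{ii}$ vanish. Let $U$ be an invariant open subset of the scheme of modules of dimension vector $\bd$. Suppose that $U$ is a principal $(\prod_i GL_{d_i})/\C^*$-bundle over a proper scheme $\mathcal M$, and that $\one_U\in\HH$. Then
\[\Phi(\one_U)=\int_{[\mathcal M]^{\rm vir}}\exp\Big(\sum_{i\in I}\sum_{n>0}(n-1)!\,\mathrm{ch}_n(\mathcal U_i)\,\alpha_i(-n)\Big)e^{\bd},\]
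where the $\mathcal U_i$ are the tautological bundles.
\end{theorem}

The $\mathcal U_i$ are defined only up to a common twist, which has no effect modulo $\partial V_L$. The hypotheses hold for the stable locus of an acyclic quiver with relations whenever all semistable modules of dimension vector $\bd$ are stable~\cite{King,Rei,J2}. Thus every Lie identity between characteristic functions of such moduli spaces also holds between their virtual classes. For the wall-crossing identities this is due to~\cite{GJT,J3}.

The map $\Phi$ need not be injective (Example~\ref{e:two}). Also, $\HH$ is only a positive part of Peng--Xiao's Lie algebra. In Corollary~\ref{c:main} we may replace any $E_i$ by $\Sigma E_i$, but we do not prove that $\Phi$ extends to the Lie algebra generated by the $E_i$ and the $\Sigma E_i$ together (Remark~\ref{r:full}).

Section~\ref{s:prelim} defines the two Lie algebras and writes the coordinates of a Lie polynomial in $\VV$ as residues. Section~\ref{s:res} turns residues into integrals over projective toric varieties; this is an elementary form of the Jeffrey--Kirwan residue (cf.~\cite{BV}), used in the spirit of abelianization~\cite{Mar}. The main step is in Section~\ref{s:inertia}. There we show that the residue of any cycle on a variety of infinitesimal unipotent automorphisms is a combination of Euler integrals over orbits. The method is modelled on MacPherson's use of the Nash blow-up~\cite{Mac}. In Section~\ref{s:hom} we show that the vertex operators give such cycles, and prove the results above. The appendix checks that in case (B) our bracket is that of Peng and Xiao.

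\section{Preliminaries}\label{s:prelim}

Varieties and categories are over $\C$. Lie algebras, constructible functions and Chow groups have coefficients in $\Q$. We write $\int d\chi$ for integration against the Euler characteristic, and use Fubini's theorem for it freely.

\subsection{Equivariant Chow groups}
Our references are~\cite{Ful,EG,Bri}. Let a torus $T$ act on $Y$. We grade $A^T_*(Y)$ so that a stable subvariety of dimension $j$ has its class in $A^T_j(Y)$. It is a module over the symmetric algebra $S_T$ of the rational character group. We need the following facts.
\begin{itemize}
\item[(C1)] For $Y'\subset Y$ closed and stable, $A^T_*(Y')\to A^T_*(Y)\to A^T_*(Y\setminus Y')\to0$ is exact. Pull-back to an equivariant vector bundle is bijective. So $A^T_*(M)=S_T$ for a $T$-module $M$, and the class of a submodule $M'$ is $e(M/M')$, the product of the weights of $M/M'$.
\item[(C2)] If $T\times\C^*$ acts and $\hbar$ is the standard character of $\C^*$, then $A^T_*(Y)=A^{T\times\C^*}_*(Y)/\hbar A^{T\times\C^*}_*(Y)$.
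\item[(C3)] Let a connected solvable group $B$ with maximal torus $T$ act on $Y$. Then the $S_T$-module $A^T_*(Y)$ is generated by the classes of $B$-stable subvarieties~\cite[\S6.1]{Bri}. If $f$ is a rational $T$-eigenfunction of weight $\omega$ on a stable subvariety $Y'$, then $[\operatorname{div}f]=\pm\omega[Y']$~\cite[\S2.1]{Bri}. If $Y\to Y/B$ is a principal bundle, then $A^T_{j+\dim B}(Y)=A_j(Y/B)$.
\item[(C4)] An invariant section $\rho$ of an equivariant vector bundle $\cq$ defines a map $\rho^!:A^T_*(Y)\to A^T_{*-\operatorname{rk}\cq}(\rho^{-1}(0))$. It commutes with restriction to open sets. Its composition with push-forward to $Y$ is the cap product with the top Chern class $e(\cq)$~\cite[\S14.1]{Ful}.
\end{itemize}

\subsection{The Ringel--Hall Lie algebra}\label{ss:hall}
Fix $0\neq\bd\in\N^I$ and put $m=\sum d_i$. Choose a map $\iota:\{1,\dots,m\}\to I$ whose fibre over $i$ has $d_i$ elements. Let $M=\bigoplus M_i$ have a basis $v_1,\dots,v_m$ with $v_k\in M_{\iota(k)}$. Put
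\[R=\bigoplus_{i,j}\Hom(M_i,M_j)\otimes\C^{a_{ij}},\qquad W=\bigoplus_{i,j}\Hom(M_i,M_j)\otimes\C^{r_{ij}}.\]
Let $G=(\prod GL(M_i))/\C^*$. Let $T$ be its diagonal torus, of dimension $m-1$, and $N_0$ its upper unitriangular subgroup. The weight of $\Hom(\C v_k,\C v_l)$ is written $z_l-z_k$. So $S_T$ is the ring of translation invariant polynomials in $z_1,\dots,z_m$.

In case (A), a point $y\in R$ is a representation $M_y$ of $Q$, and the relations define a $G$-equivariant map $s:R\to W$. We put $N=N_0$.

In case (B), let $P=\bigoplus M_i\otimes e_i\Lambda$, with $M$ even and with differential $d_P$. The odd part of $\End_\Lambda(P)$ is $R$, and the even part is $\prod\End(M_i)\oplus W$, where $W$ is the part with entries in $J$. Define $s:R\to W$ by
\[s(y)=(d_P+y)^2=dy+y^2.\]
The group $G\ltimes(1+W)$ acts on $R$ by conjugating $d_P+y$. We put $N=N_0\ltimes(1+W)$, a unipotent group. When $s(y)=0$ we have a dg module $P_y=(P,d_P+y)$.

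In both cases let $Z=Z_\bd=s^{-1}(0)$ and $B=T\ltimes N$. We write $\mg,\mb,\mt,\mn,\mn_0$ for the Lie algebras. The weights in (A) or (B) give an action of a further $\C^*$, which commutes with $G$ and normalizes $N$. Put $\TT=T\times\C^*$, so that $S_\TT=S_T[\hbar]$. The torus $\TT$ acts linearly on $R$ and $W$, and $s$ is equivariant. Our assumptions say that
\begin{equation}\label{e:weights}
R^T=0\quad\text{and}\quad W^{\TT}=0.
\end{equation}

Consider the constructible functions on the $Z_\bd$ which are constant on isomorphism classes. They form an associative algebra under
\[(f*g)(X)=\int_{X'\subset X}f(X')g(X/X')\,d\chi.\]
Here $X'$ runs over the submodules in case (A), and over the dg submodules which are graded direct summands in case (B). Let $u_i$ be the function $1$ on the point $Z_{\alpha_i}$, and let $\HH$ be the Lie subalgebra generated by the $u_i$. It is graded by $\N^I$.

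The elements of $\HH$ are supported on indecomposable objects~\cite{Rie,J1}. Indeed, let $f$ and $g$ be so supported, and let $X=X_1\oplus X_2$ with $X_1,X_2\ne0$. The action of $\C^*$ scaling $X_1$ reduces the integral to the subobjects $X_1'\oplus X_2'$. This gives $(f*g)(X)=f(X_1)g(X_2)+f(X_2)g(X_1)=(g*f)(X)$.

\subsection{Lattice vertex algebras}\label{ss:vertex}
See~\cite{Bor} and~\cite[\S5.4]{Kac}; the form on $L$ may be degenerate. We have $V_L=\bigoplus_{\beta\in L}V_\beta$, where $V_\beta=\Q[\alpha_i(-n)\mid i\in I,\ n>0]\,e^\beta$ is graded by $\deg\alpha_i(-n)=n$. The translation operator is the derivation with $\partial e^\beta=\beta(-1)e^\beta$ and $\partial\alpha_i(-n)=n\alpha_i(-n-1)$. We use the cocycle $(-1)^{\langle\alpha,\beta\rangle}$. The bracket on $V_L/\partial V_L$ is $[a,b]=\Res_zY(a,z)b$.

Put $\beta_k=\alpha_{\iota(k)}$ and
\[K(z)=\prod_{k\neq l}(z_l-z_k)^{\langle\beta_k,\beta_l\rangle},\qquad
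\Xi(z)=\exp\Big(\sum_{k=1}^m\sum_{n>0}\beta_k(-n)\frac{z_k^n}{n}\Big)e^\bd.\]
For a permutation $\sigma\in\mathfrak S_m$, the standard product formula for vertex operators reads
\begin{equation}\label{e:product}
Y(e^{\beta_{\sigma(m)}},z_{\sigma(m)})\cdots Y(e^{\beta_{\sigma(1)}},z_{\sigma(1)})\,e^0=K(z)\,\Xi(z),
\end{equation}
expanded in $|z_{\sigma(m)}|\gg\dots\gg|z_{\sigma(1)}|$. The signs are absorbed into $K$, because $(-1)^{\langle\beta_k,\beta_l\rangle}(z_k-z_l)^{(\beta_k,\beta_l)}$ is the product of the two factors of $K$ which involve both $k$ and $l$. Comparing weights, we see that
\begin{equation}\label{e:kernel}
K=\frac{e(\mg/\mt)\,e(W/W^T)}{e(R)}\Big|_{\hbar=0}.
\end{equation}

Let $h$ be an element of $S_\TT$ divided by a product of forms $z_l-z_k+n\hbar$ with $k\ne l$. Set $z_{\sigma(1)}=0$ and expand $h$ in $|z_{\sigma(m)}|\gg\dots\gg|z_{\sigma(2)}|\gg|\hbar|$. We define $\Res_\sigma h\in\Q[\hbar]$ to be the coefficient of $(z_{\sigma(2)}\cdots z_{\sigma(m)})^{-1}$. The map $\Res_\sigma$ is $\Q[\hbar]$-linear and raises degrees by $m-1$.

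Let $F$ be a Lie polynomial of multidegree $\bd$ in variables $x_i$, $i\in I$. We fix an expression
\[F=\sum_{\mathbf i}t_{\mathbf i}\,[x_{i_m},[\dots,[x_{i_2},x_{i_1}]\dots]],\qquad\mathbf i=(i_1,\dots,i_m),\]
and put $t_\sigma=t_{(\iota\sigma(1),\dots,\iota\sigma(m))}$. Each $\mathbf i$ comes from $\bd!=\prod d_i!$ permutations.

\begin{lemma}\label{l:vertex}
Let $\lambda$ be a homogeneous linear form on $V_\bd$ which vanishes on $\partial V_\bd$. Then $p_\lambda=\lambda(\Xi(z))$ belongs to $S_T$, and
\[\bd!\,\lambda\big(F(e^{\alpha})\big)=\sum_\sigma t_\sigma\Res_\sigma(Kp_\lambda).\]
\end{lemma}
\begin{proof}
By homogeneity $p_\lambda$ is a polynomial. It is translation invariant because $\sum_k\partial\Xi/\partial z_k=\partial\Xi$. For the formula, apply $\lambda$ to~\eqref{e:product}, set $z_{\sigma(1)}=0$, and take the residues in the other variables.
\end{proof}

\section{Residues and Euler characteristics}\label{s:res}

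\subsection{Functions attached to Lie polynomials}
For $y\in R$, let $\Gamma_y$ be the oriented graph on $\{1,\dots,m\}$ with an arrow $k\to l$ whenever $y$ has a nonzero component of $T$-weight $z_l-z_k$. It has no loops, by~\eqref{e:weights}. Let $R^\circ$ be the open set where $\Gamma_y$ is connected. Its points have trivial stabilizer in $T$.

Let $R_\sigma$ be the subspace of those $y$ for which every arrow of $\Gamma_y$ has the form $\sigma(k)\to\sigma(l)$ with $k>l$. Take new non-commuting variables $\xi_1,\dots,\xi_m$. Send the word $\xi_{\sigma(1)}\cdots\xi_{\sigma(m)}$ to $\one_{R_\sigma}$, and extend linearly. Let $\phi_\sigma$ be the image of $[\xi_{\sigma(m)},[\dots,[\xi_{\sigma(2)},\xi_{\sigma(1)}]\dots]]$, and put $\phi_F=\sum t_\sigma\phi_\sigma$.

\begin{lemma}\label{l:average}
For $y\in Z$ we have $F(u)(y)=\int_{g\in N}\phi_F(gy)\,d\chi$.
\end{lemma}
\begin{proof}
The function $\phi_F$ is the image of the multilinear part of the polynomial obtained from $F$ by substituting $x_i=\sum_{\iota(k)=i}\xi_k$. This description applies to any associative polynomial. So it is enough to treat a monomial $x_{i_1}\cdots x_{i_m}$. Its function is $\sum\one_{R_\sigma}$, summed over the $\sigma$ with $\iota\sigma(k)=i_k$ for all $k$.

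In case (A), let $\mathcal F$ be the variety of complete flags of $I$-graded subspaces of $M$ whose $k$-th subquotient has degree $i_k$. In case (B), let $\mathcal F$ be the variety of flags of graded submodules of $P$ whose $k$-th subquotient is isomorphic to $e_{i_k}\Lambda$. Since all $a_{ii}$ vanish, $(u_{i_1}*\dots*u_{i_m})(y)$ is the Euler characteristic of the set of flags in $\mathcal F$ which are stable under $y$, respectively under $d_P+y$.

By the Bruhat decomposition, $\mathcal F$ is the disjoint union of the $N$-orbits of the coordinate flags $\mathsf f_\sigma$ given by the ordered bases $v_{\sigma(1)},\dots,v_{\sigma(m)}$. In case (B) we use here that all flags split, so that the fibres of reduction modulo $J$ are the orbits of $1+W$. The flag $g^{-1}\mathsf f_\sigma$ is stable if and only if $gy\in R_\sigma$. The stabilizer of $\mathsf f_\sigma$ in $N$ is unipotent, so it has Euler characteristic $1$. Fubini's theorem gives the formula.
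\end{proof}

\subsection{Residues on Chow groups}
Define linear maps on $A^\TT_*(R)=S_\TT$ by
\[\ell_\sigma(q)=\Res_\sigma\big(q/e(R)\big),\qquad \ell_F=\sum t_\sigma\ell_\sigma.\]
They take $A^\TT_j(R)$ to $\Q\hbar^{m-1-j}$, and to $0$ if $j>m-1$. Setting $\hbar=0$ gives linear forms on $A^T_*(R)$, for which we keep the same notation.

Choose a basis of $R$ consisting of $\TT$-eigenvectors. Denote the coordinates by $y_1,\dots,y_D$ and the $T$-weights of the basis vectors by $\omega_1,\dots,\omega_D$. We regard a basis vector of weight $z_l-z_k$ as an arrow $k\to l$.

In the proofs of the next three lemmas we renumber the $v_k$ so that $\sigma=1$, and we write $\phi$ for $\phi_1$. Let $y'$ be obtained from $y$ by deleting the vertex $m$. Expanding the outermost bracket gives
\begin{equation}\label{e:rec}
\phi(y)=\phi(y')\cdot\big(\one[m\text{ is a sink of }\Gamma_y]-\one[m\text{ is a source of }\Gamma_y]\big),
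\end{equation}
and $\phi=1$ when $m=1$. If a graph on $\{1,\dots,m\}$ is disconnected, then either $m$ is isolated or the graph stays disconnected when $m$ is deleted. So, by induction, $\phi$ vanishes outside $R^\circ$.

\begin{lemma}\label{l:tree}
\begin{itemize}
\item[(a)] The map $\ell_\sigma$ factors through $A^\TT_*(R^\circ)$.
\item[(b)] Let $R'\subset R$ be spanned by $m-1$ basis vectors forming a tree, and let $y\in R'\cap R^\circ$. Then $\ell_\sigma([R'])=\phi_\sigma(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The complement of $R^\circ$ is a union of coordinate subspaces $R'$ with disconnected graph. By (C1) we must show that $\Res_1(q/e(R'))=0$ for all polynomials $q$. If $m$ is isolated, then $q/e(R')$ is a polynomial in $z_m$, and we are done. Otherwise, the coefficient of $z_m^{-1}$ is a polynomial divided by the product of the weights not involving $z_m$. These weights form a disconnected graph on $\{1,\dots,m-1\}$, and we conclude by induction.

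(b) The left side is $\Res_1(1/e(R'))$. Let $m>1$. If $m$ is not a leaf, then $1/e(R')$ has degree at most $-2$ in $z_m$ and $\Gamma_{y'}$ is disconnected, so both sides vanish. If $m$ is a leaf, deleting it changes both sides by the same sign, namely $+1$ for a sink and $-1$ for a source. Again we conclude by induction.
\end{proof}

\subsection{Projective quotients}
Use the coordinates to embed $R$ in $\bar R=(\mathbb P^1)^D$, and extend $\phi_\sigma$ by zero. For $\epsilon=(\epsilon_2,\dots,\epsilon_m)\in\{\pm1\}^{m-1}$ put $\sgn\epsilon=\prod\epsilon_k$.

\begin{lemma}\label{l:git}
For each $\sigma$ there are $T$-stable open sets $U_\epsilon\subset\bar R$ such that $\phi_\sigma=\sum_\epsilon\sgn(\epsilon)\one_{U_\epsilon}$, and such that each $U_\epsilon$ is empty or a principal $T$-bundle over a smooth projective variety.
\end{lemma}
\begin{proof}
Put $n_a=2^a$. Each $\omega_a$ is nonzero with coefficients in $\{0,\pm1\}$. Hence $\sum_{a\in\tau}n_a\omega_a\neq0$ for every nonempty $\tau\subset\{1,\dots,D\}$. The weight polytope of $y\in\bar R$ for the ample bundle $\mathcal O(n_1,\dots,n_D)$ is
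\[\Pi_y=\sum_{y_a=\infty}n_a\omega_a+\sum_{y_a\in\C^*}[0,n_a]\,\omega_a.\]
Only finitely many polytopes occur. Take a sufficiently small rational $\eta>0$, and put
\[\theta_\epsilon=\sum_{k=2}^m\epsilon_k\eta^k(z_k-z_1),\qquad U_\epsilon=\{y\in\bar R\mid\theta_\epsilon\in\Pi_y\}.\]
By the Hilbert--Mumford criterion, $U_\epsilon$ is the semistable locus of a linearization. The point $\theta_\epsilon$ lies in no $\Pi_y$ of dimension less than $m-1$. So for $y\in U_\epsilon$ the arrows $a$ with $y_a\in\C^*$ form a connected graph, and $y$ has trivial stabilizer. Hence $U_\epsilon$ is a principal bundle over its quotient, which is smooth and projective.

We have $\theta_\epsilon\in\Pi_y$ if and only if $0\in\Pi_y$ and $\theta_\epsilon$ lies in the cone generated by $\Pi_y$. For a polyhedral cone $C$, put $\kappa_m(C)=\sum_\epsilon\sgn(\epsilon)\one[\theta_\epsilon\in C]$, with $\eta$ small. Let $H$, $H^+$, $H^-$ be the sets where the coefficient of $z_m$ is $=0$, $\geq0$, $\leq0$. Let $\theta'\in H$ be $\theta_\epsilon$ without its last term.

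A linear form which is not zero on $H$ has the same nonzero sign at $\theta_\epsilon$ and at $\theta'$. Any other linear form is a multiple of the coefficient of $z_m$. Applying this to the inequalities defining $C$, we find that $\theta_\epsilon\in C$ if and only if $\theta'\in C\cap H$ and $C\not\subset H^{-\epsilon_m}$. Therefore
\begin{equation}\label{e:cone}
\kappa_m(C)=\kappa_{m-1}(C\cap H)\cdot\big(\one[C\subset H^+]-\one[C\subset H^-]\big).
\end{equation}

For $y\in R$, the relevant cone $C_y$ is generated by the weights of $y$. It lies in $H^+$ exactly when $m$ is a sink, and in $H^-$ exactly when $m$ is a source. In either case $C_y\cap H=C_{y'}$. Thus~\eqref{e:rec} and~\eqref{e:cone} give $\kappa_m(C_y)=\phi(y)$.

Finally, let $y\in\bar R$ satisfy $\sum\sgn(\epsilon)\one_{U_\epsilon}(y)\ne0$. By~\eqref{e:cone} and induction, a cone with $\kappa_m(C)\neq0$ contains no line. So $0$ is a vertex of $\Pi_y$. Hence $0=\sum_{a\in\tau}n_a\omega_a$ for some set $\tau$ containing all $a$ with $y_a=\infty$. This forces $\tau=\emptyset$, and so $y\in R$.
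\end{proof}

A class $\gamma\in A^T_{m-1}(\bar R)$ restricts to a class in $A_0(U_\epsilon/T)$. We denote its degree by $\deg_\epsilon\gamma$.

\begin{lemma}\label{l:degree}
We have $\ell_\sigma(\gamma|_R)=\sum_\epsilon\sgn(\epsilon)\deg_\epsilon\gamma$.
\end{lemma}
\begin{proof}
Let $\bar R^\circ$ be the open set of points whose coordinates lying in $\C^*$ form a connected graph. It contains $R^\circ$ and all $U_\epsilon$. By Lemma~\ref{l:tree}(a), both sides factor through $A^T_{m-1}(\bar R^\circ)$.

Stratify $\bar R^\circ$ by the orbits $\Omega$ of $(\C^*)^D$. Each $\Omega/T$ is a torus, so $A_0(\Omega/T)=0$ unless $\Omega$ is a single $T$-orbit $Ty$. By (C1), these orbits span $A^T_{m-1}(\bar R^\circ)$. On such an orbit the right side equals $\phi_\sigma(y)$, by Lemma~\ref{l:git}. So does the left side, by Lemma~\ref{l:tree}(b) if $y\in R$, and because both vanish if $y\notin R$.
\end{proof}

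\section{Cycles of infinitesimal automorphisms}\label{s:inertia}

Let $\mb_y$ and $\mn_y$ be the Lie algebras of the stabilizers of $y$ in $B$ and $N$. Consider the closed subset
\[\II=\{(y,n)\in Z\times\mn\mid n\in\mn_y\}\]
of $R\times\mn$. We write $\II_Y$ for its part over a subset $Y\subset Z$. A class $c\in A^\TT_*(\II)$ pushes forward to an element $q_c$ of $A^\TT_*(R\times\mn)=S_\TT$, and similarly for $T$. We also view $q_c$ as a class on $R$. It has dimension $m-1$ exactly when $c$ has dimension $\dim B$. The aim of this section is the following result.

\begin{theorem}\label{t:support}
If $F(u)=0$ in $\HH$, then $\ell_F(q_c)=0$ for all $c\in A^\TT_*(\II)$.
\end{theorem}

\subsection{A construction of classes}\label{ss:construction}
The following works equivariantly for $T$ or for $\TT$. Let $\pi:\tilde Y\to Z$ be a proper morphism and $\cq$ a vector bundle on $\tilde Y$. Let $\rho:\mn\otimes\mathcal O_{\tilde Y}\to\cq$ be a bundle map such that
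\begin{equation}\label{e:ker}
\ker\rho_v\subset\mn_{\pi(v)}\quad\text{for all }v\in\tilde Y.
\end{equation}
We view $\rho$ as a section of the pull-back of $\cq$ to $\tilde Y\times\mn$. By~\eqref{e:ker}, its zero locus maps properly to $\II_{\pi(\tilde Y)}$. So a class $\gamma$ on $\tilde Y$ gives a class
\[c(\gamma)=(\pi\times1)_*\,\rho^!(\gamma\times[\mn])\]
on $\II_{\pi(\tilde Y)}$. By (C4), we have on $R$
\begin{equation}\label{e:q}
q_{c(\gamma)}=\pi_*\big(e(\cq)\cap\gamma\big).
\end{equation}
Suppose that over an open subset $Y\subset\pi(\tilde Y)$ the map $\pi$ is an isomorphism and $\rho$ is surjective with kernels $\mn_y$. Then $\II_Y$ is a vector bundle over $Y$, and $c(\gamma)$ restricts on it to the pull-back of $\gamma|_Y$.

\subsection{The class of an orbit}
Let $O=By\subset Z$ be an orbit with $\mb_y\subset\mn$. The identity component of the stabilizer $B_y$ is then unipotent, so $\chi(B_y)$ is the number of components of $B_y$.

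Take the closure of $O$ in $\bar R$. Resolve it and principalize its boundary, by algorithms which are functorial for smooth morphisms~\cite[Theorems 3.35, 3.36]{Kol}. This gives $\hat\pi:\hat O\to\bar R$, where $\hat O$ is smooth and projective and contains $O=\hat\pi^{-1}(O)$ as the complement of a simple normal crossing divisor. Let $\pi:\tilde O\to Z$ be the part over $R$. By functoriality, $T$ acts on $\hat O$ and $B$ acts on $\tilde O$.

Let $\Theta$ be the logarithmic tangent bundle of $\hat O$. The actions give bundle maps $\mt\otimes\mathcal O\to\Theta$ on $\hat O$ and $\mb\otimes\mathcal O\to\Theta$ on $\tilde O$. The image $\bar B_y$ of $B_y$ in $T$ is finite. The characters of $T/\bar B_y$ define units on $O=B/B_y$, and their logarithmic differentials give a map $\Theta\to\mt\otimes\mathcal O$ on $\hat O$. Its composition with the action is the identity on $\mt$ and zero on $\mn$, as one checks on $O$.

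The kernel of this map is therefore a vector bundle $\cq\cong\Theta/(\mt\otimes\mathcal O)$, and over $\tilde O$ the action gives $\rho:\mn\otimes\mathcal O\to\cq$. Condition~\eqref{e:ker} holds because $\pi$ is equivariant. Over $O$, the map $\rho$ is surjective and its kernels are the stabilizers. We define
\[c_O=c([\tilde O])\in A^T_{\dim B}(\II_{\overline O}).\]
It restricts to $[\II_O]$ over $O$.

\begin{lemma}\label{l:orbit}
We have $\ell_F(q_{c_O})=F(u)(y)/\chi(B_y)$.
\end{lemma}
\begin{proof}
Fix $\sigma$. The blow-ups defining $\hat O$ have $T$-stable centres, so they descend to $U_\epsilon/T$. Thus $\hat\pi^{-1}(U_\epsilon)/T$ is a smooth projective compactification of $(O\cap U_\epsilon)/T$ with normal crossing boundary, and $\cq$ descends to its logarithmic tangent bundle. By the logarithmic Gauss--Bonnet theorem (see~\cite{Alu}), the degree of the top Chern class of this bundle is the Euler characteristic of the interior. Now~\eqref{e:q} and Lemma~\ref{l:degree} give
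\[\ell_\sigma(q_{c_O})=\sum_\epsilon\sgn(\epsilon)\,\chi\big((O\cap U_\epsilon)/T\big).\]

Consider the surjection $\{g\in N\mid gy\in U_\epsilon\}\to(O\cap U_\epsilon)/T$. Since $B=TN$ and $T$ acts freely on $U_\epsilon$, each fibre is in algebraic bijection with a coset of $B_y$. By Lemma~\ref{l:git}, the sum above is therefore $\chi(B_y)^{-1}\int_N\phi_\sigma(gy)\,d\chi$. Multiply by $t_\sigma$, sum over $\sigma$, and apply Lemma~\ref{l:average}.
\end{proof}

\subsection{Generators of the Chow group}
Let $Z'$ be the closure of $\{y\in Z\mid\mb_y\not\subset\mn\}$. We call $c\in A^\TT_*(\II)$ \emph{negligible} if it comes from $\II_{Z'}$ and $q_c$ restricts to zero on $R^\circ$. For such $c$, Lemma~\ref{l:tree}(a) gives $\ell_F(q_c)=0$ for every $F$.

\begin{proposition}\label{p:generators}
Modulo the images of negligible classes, $A^T_j(\II)$ is zero for $j<\dim B$, and is spanned by the classes $c_O$ for $j=\dim B$.
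\end{proposition}
\begin{proof}
Let $\ms_y$ be the image of $\mb_y$ in $\mt=\mb/\mn$. A maximal torus of $B_y$ is conjugate under $N$ to a subtorus of $T$. So $\ms_y$ is the Lie algebra of the stabilizer in $T$ of some point of $Ny$, and it takes only finitely many values. Both $\ms_y$ and $\dim\mn_y$ depend constructibly on $y$ and are invariant under $\TT\ltimes N$.

By noetherian induction, $Z$ has a finite filtration by closed $\TT\ltimes N$-stable subsets with the following property: each successive difference $Y$ is irreducible, and $\ms=\ms_y$ and $k=\dim\mn_y$ are constant on it. Then $\II_Y$ is a vector bundle of rank $k$ over $Y$, so $A^T_j(\II_Y)=A^T_{j-k}(Y)$. By (C1) it is enough to show, for $j\le\dim B$, that this group is spanned by restrictions of classes on $\II_{\overline Y}$ which are negligible or of the form $c_O$.

\emph{Case $\ms\neq0$.} All $\mb_y$ with $y\in Y$ are subspaces of $\ms\oplus\mn$ of the same dimension. Let $\tilde Y$ be the closure of the graph of $y\mapsto\mb_y$ in the product of $\overline Y$ with the Grassmannian of $\ms\oplus\mn$. Every point $(y,\mathfrak a)$ of $\tilde Y$ satisfies $\mathfrak a\subset\mb_y$, since this is a closed condition.

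Let $\cq$ be the bundle with fibres $(\ms\oplus\mn)/\mathfrak a$, and let $\rho:\mn\otimes\mathcal O\to\cq$ be the natural map. These data are $\TT$-equivariant and satisfy~\eqref{e:ker}. Over $Y$ the map $\rho$ is surjective with kernels $\mn_y$, because $\mb_y$ maps onto $\ms$. By Section~\ref{ss:construction}, (C1) and (C2), every class in $A^T_*(\II_Y)$ is the restriction of some $c(\gamma)$ with $\gamma\in A^\TT_*(\tilde Y)$.

Choose $0\ne h\in\ms$. It defines a $\TT$-invariant section of $\cq$. If this section vanishes at $(y,\mathfrak a)$, then $h\in\mt\cap\mb_y$, so $y\notin R^\circ$. Hence $e(\cq)$ is zero over $R^\circ$. By~\eqref{e:q}, all the classes $c(\gamma)$ are negligible.

\emph{Case $\ms=0$.} Let $Y'\subset Y$ be a $B$-stable closed subvariety. By Rosenlicht's theorem, $\C(Y')^N$ separates the general $N$-orbits. A subtorus of $T$ acting trivially on this field therefore preserves a general $N$-orbit. As $\ms=0$, such a subtorus is trivial.

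Since $Y'$ is quasi-affine and $N$ is unipotent, $\C(Y')^N$ is the field of fractions of the ring of $N$-invariant regular functions. In particular it is generated by $T$-eigenfunctions. So every character of $T$ has a nonzero multiple which is the weight of a rational $B$-eigenfunction on $Y'$. The divisor of this function is $B$-stable. By (C3), it follows that $A^T_*(Y)$ is spanned over $\Q$ by the classes of $B$-stable subvarieties.

All orbits in $Y$ have dimension $\dim B-k$, so they are closed in $Y$. Hence $A^T_{j-k}(Y)$ is zero for $j<\dim B$, and is spanned by the classes of orbits for $j=\dim B$. The pull-back of $[O]$ to $\II_Y$ is the restriction of $c_O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:support}]
Let $c\in A^\TT_j(\II)$. If $j>\dim B$, then $\ell_F(q_c)=0$ for degree reasons. If $j=\dim B$, then $\ell_F(q_c)$ is a constant, so we may compute it at $\hbar=0$. It vanishes by Proposition~\ref{p:generators} and Lemma~\ref{l:orbit}. If $j<\dim B$, then by Proposition~\ref{p:generators} and (C2), $c$ is the sum of a negligible class and a class $\hbar c'$ with $c'\in A^\TT_{j+1}(\II)$. We conclude by descending induction on $j$.
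\end{proof}

\section{The homomorphism}\label{s:hom}

\subsection{The virtual class}
In case (B) the space $W$ is both the target of the equations and a part of $\mn$, whereas it occurs only once in the kernel~\eqref{e:kernel}. The Bianchi identity lets one copy of $W$ serve both purposes. The argument resembles the localization by cosections of Kiem--Li~\cite{KL}.

\begin{lemma}\label{l:virtual}
There is a class $c^{\rm vir}\in A^\TT_*(\II)$ with $q_{c^{\rm vir}}=e(W)\,e(\mn_0)$.
\end{lemma}
\begin{proof}
In case (A), push the class $s^![R]\in A^\TT_*(Z)$ forward along $Z\times\{0\}\subset\II$.

In case (B) we have $\mn=\mn_0\oplus W$. The element $s(y)=(d_P+y)^2$ commutes with $d_P+y$, so $s(y)\in\mn_y$ for every $y\in R$. Thus for all $t\in\C$ the graph of $ts$ lies in the closed set $\{(y,n)\in R\times\mn\mid n\in\mn_y\}$. These graphs are $\TT$-stable. Their limit as $t\to\infty$ is the normal cone $C_ZR\subset Z\times W$ \cite[Remark 5.1.1]{Ful}. Hence $C_ZR$ is supported on $\II$. In $R\times\mn$ it is equivariantly rationally equivalent to the graph for $t=0$, whose class is $e(\mn)=e(W)e(\mn_0)$. We take $c^{\rm vir}=[C_ZR]$.
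\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\HH$ is graded, it suffices to show that $F(u)=0$ implies $F(e^\alpha)=0$ for a Lie polynomial $F$ of multidegree $\bd$. Let $\lambda$ be as in Lemma~\ref{l:vertex}. Apply Theorem~\ref{t:support} to
\begin{equation}\label{e:class}
c=e(\mg/(\mt\oplus\mn_0))\,p_\lambda\cdot c^{\rm vir}.
\end{equation}
By Lemma~\ref{l:virtual}, we get
\[e(W^T)\cdot\ell_F\big(e(\mg/\mt)\,e(W/W^T)\,p_\lambda\big)=0\quad\text{in }\Q[\hbar].\]
By~\eqref{e:weights}, $e(W^T)$ is a nonzero multiple of a power of $\hbar$. We cancel it and then set $\hbar=0$. By~\eqref{e:kernel}, the result is $\sum t_\sigma\Res_\sigma(Kp_\lambda)=0$. So $\lambda(F(e^\alpha))=0$ by Lemma~\ref{l:vertex}. The forms $\lambda$ separate the points of $V_\bd/\partial V_\bd$, and hence $F(e^\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
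(a) The graded endomorphism algebra of $\bigoplus E_i$ is $\C^I\oplus\bar H$, where $\bar H=\bigoplus_{i<j}\Hom^*(E_i,E_j)$. Give it the strictly unital minimal $A_\infty$-structure coming from the enhancement. Since the collection is directed, this structure is augmented over $\C^I$. The cobar construction of its bar construction over $\C^I$ is a dg algebra $\Lambda$ quasi-isomorphic to the dg endomorphism algebra of $\bigoplus E_i$ (see~\cite{Lef}, and cf.~\cite{Bod}). The $|I|$-th tensor power of $\bar H$ over $\C^I$ vanishes. So $\Lambda$ is finite-dimensional, its augmentation ideal $J$ is nilpotent, and $e_iJe_i=0$. Thus we are in setting (B).

(b) Let $\Lambda$ be the graded endomorphism algebra, with zero differential and with the grading reduced modulo $2$. Each $e_i\Lambda e_i$ is $\C[x]/(x^2)$, with $x$ of even nonzero degree. As the objects are not isomorphic up to suspension, the quotient of $\Lambda$ by its radical $J$ is $\C^I$. The original $\Z$-grading gives the action of $\C^*$ required in (B).

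(c) By Theorem~\ref{t:main}, $\dim\HH_\bd\geq\dim\VV_\bd$. The elements of $\HH_\bd$ are functions on the isomorphism classes in question, by Section~\ref{ss:hall} and Proposition~\ref{p:px}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vir}]
The class $[\mathcal M]^{\rm vir}$ is obtained by descent from $s^![R]|_U$. The $z_k$ with $\iota(k)=i$ are the Chern roots of $\mathcal U_i$. So the assertion is that
\[\lambda(\Phi(\one_U))=\int_{[\mathcal M]^{\rm vir}}p_\lambda\]
for all $\lambda$ as in Lemma~\ref{l:vertex}. Write $\one_U=F(u)$, and let $c\in A^T_*(\II)$ be the image of the class~\eqref{e:class}. Since $W^T=0$, Lemma~\ref{l:vertex} gives $\bd!\,\lambda(\Phi(\one_U))=\ell_F(q_c)$. Both sides of the assertion vanish unless $c$ has dimension $\dim B$, so we assume that it does.

By Proposition~\ref{p:generators}, $c$ is the sum of a combination $\sum m_Oc_O$ and the image of a negligible class. By Lemma~\ref{l:orbit}, $\ell_F(q_c)=\sum_{O\subset U}m_O$.

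The group $B$ acts freely on $U$. So $\II_U=U$, the set $Z'$ does not meet $U$, and the orbits in $U$ are closed in $U$. Restricting to $U$, we see that $c$ descends to the zero-cycle $\sum_{O\subset U}m_O[O/B]$ on the proper scheme $U/B$.

On the other hand, $U/B\to\mathcal M$ is a bundle with fibre $G/B$. Its relative tangent bundle is induced by $\mg/\mb$, and $\chi(G/B)=\bd!$. By~\eqref{e:class}, the degree of the zero-cycle is therefore $\bd!\int_{[\mathcal M]^{\rm vir}}p_\lambda$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $Q$ be the cyclic quiver with vertices $1$ and $2$. Take as the only relation the path of length two from $1$ to $1$. Then $(\alpha_1,\alpha_1)=4$, $(\alpha_2,\alpha_2)=2$ and $(\alpha_1,\alpha_2)=-2$. The dimension vectors of the indecomposable modules are $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$ (twice) and $\alpha_1+2\alpha_2$. So $\HH$ is spanned by $u_1$, $u_2$, $[u_2,u_1]$ and $[u_2,[u_2,u_1]]$. By~\eqref{e:product}, the last element is sent to $-2e^{\alpha_1+2\alpha_2}\neq0$. Thus $\Phi$ is bijective, and both Lie algebras are the positive part of the simple Lie algebra of type $B_2$.
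\end{example}

\begin{example}\label{e:two}
Let $E_1,E_2$ be an exceptional pair such that $\Hom(E_1,E_2)$ and $\Hom(E_1,\Sigma E_2)$ are both one-dimensional. Then $[u_2,u_1]$ is the characteristic function of the non-split extension. But $(\alpha_1,\alpha_2)=0$, so $[e^{\alpha_2},e^{\alpha_1}]=0$. Hence $\Phi$ is not injective.
\end{example}

\begin{remark}\label{r:full}
If $E_i$ and $\Sigma E_i$ are both allowed as generators, then $s(y)$ need not be nilpotent. The normal cone in Lemma~\ref{l:virtual} then no longer lies in $\II$, and our argument stops. We do not know whether $\Phi$ extends to the Lie algebra generated by an arbitrary exceptional collection together with its suspensions.
\end{remark}

\section{Appendix: The structure constants}

We work in setting (B) and put $\mathcal R=\per\Lambda$. For objects $X,Y,E$ of $\mathcal R$, let $\Hom_{\mathcal R}(X,E)_Y$ be the set of morphisms with cone isomorphic to $Y$. The structure constants of Peng and Xiao are the cardinalities of the orbit spaces
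\[\Hom_{\mathcal R}(X,E)^*_Y=\Hom_{\mathcal R}(X,E)_Y/\Aut_{\mathcal R}(X);\]
see~\cite[Proposition 4.1]{FY}. Over $\C$ one takes their Euler characteristics instead~\cite{XXZ,FLX}. We compare these with the product of Section~\ref{ss:hall}. For complexes of projective modules, a similar comparison is made in~\cite{FLX}.

Let $\mathcal E$ be the class of those dg modules $P_y$ which have a flag with subquotients among the $E_i$. The functions in $\HH$ are supported on $\mathcal E$. These dg modules are cofibrant, so the morphisms between them in $\mathcal R$ are homotopy classes. Up to isomorphism, they are exactly the iterated extensions of the $E_i$ in $\mathcal R$.

\begin{proposition}\label{p:px}
Let $X,Y,E\in\mathcal E$.
\begin{itemize}
\item[(a)] Isomorphism and indecomposability of these objects mean the same for dg modules and in $\mathcal R$. If $X\neq0$, then $X\not\cong\Sigma Y$.
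\item[(b)] Let $\mathcal G$ be the set of dg submodules $X'\subset E$ with $X'\cong X$ and $E/X'\cong Y$. The natural map $\mathcal G\to\Hom_{\mathcal R}(X,E)^*_Y$ is surjective, and its fibres have Euler characteristic $1$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\bar X=X/XJ$. For any dg module of the form $P_y$, this space is even and has zero differential. So homotopic maps between such dg modules have the same reduction.

(a) A homotopy equivalence between dg modules of the form $P_y$ has bijective reduction, so it is an isomorphism. Null-homotopic endomorphisms have zero reduction, so they form a nilpotent ideal. Finally, $\bar X$ is even while the reduction of $\Sigma Y$ is odd.

(b) Let $f:X\to E$ be a closed even map whose cone is homotopy equivalent to $Y$. Since $\bar Y$ is even, $\bar f$ is injective. Hence $f$ is a split monomorphism of graded modules. Its cokernel has the form $P_y$ and is homotopy equivalent to $Y$, so it is isomorphic to $Y$. Thus $\mathcal G$ is the quotient of the set of such $f$ by the group of dg automorphisms of $X$. This group acts freely, and it maps onto $\Aut_{\mathcal R}(X)$ by the proof of (a).

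The fibre over the orbit of $f$ is therefore the quotient of the homotopy class of $f$, an affine space, by the free action of the group of automorphisms $a$ with $fa$ homotopic to $f$. Since $\bar f$ is injective, such an $a$ has $\bar a=1$. So this group is unipotent, and the quotient has Euler characteristic $1$.
\end{proof}

By (b), the two families of structure constants agree on $\mathcal E$. By (a), the Cartan term of the Peng--Xiao bracket never occurs there. So $\HH$ is the Lie algebra generated by the $u_{E_i}$ under that bracket.

\begin{thebibliography}{99}
\bibitem{Alu} P. Aluffi, \emph{Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris 329 (1999).
\bibitem{Bod} A. Bodzenta, \emph{DG categories and exceptional collections}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Bor} R. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA 83 (1986).
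\bibitem{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).
\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem{FLX} J. Fang, Y. Lan and J. Xiao, \emph{Lie algebras arising from two-periodic projective complex and derived categories}, arXiv:2305.06664.
\bibitem{FK} I. Frenkel and V. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980).
\bibitem{FMV} I. Frenkel, A. Malkin and M. Vybornov, \emph{Affine Lie algebras and tame quivers}, Selecta Math. 7 (2001).
\bibitem{Fu} C. Fu, \emph{On root categories of finite-dimensional algebras}, J. Algebra 370 (2012).
\bibitem{FY} C. Fu and D. Yang, \emph{The Ringel--Hall Lie algebra of a spherical object}, J. London Math. Soc. 85 (2012).
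\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GJT} J. Gross, D. Joyce and Y. Tanaka, \emph{Universal structures in $\C$-linear enumerative invariant theories}, arXiv:2005.05637.
\bibitem{J1} D. Joyce, \emph{Configurations in abelian categories II}, Adv. Math. 210 (2007).
\bibitem{J2} D. Joyce, \emph{Configurations in abelian categories IV}, Adv. Math. 217 (2008).
\bibitem{J3} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.
\bibitem{Kac} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton Univ. Press, 2007.
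\bibitem{Lef} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.
\bibitem{LP} Y. Lin and L. Peng, \emph{Elliptic Lie algebras and tubular algebras}, Adv. Math. 196 (2005).
\bibitem{Lus} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).
\bibitem{Mar} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem{PX} L. Peng and J. Xiao, \emph{Triangulated categories and Kac--Moody algebras}, Invent. Math. 140 (2000).
\bibitem{Rei} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
\bibitem{Rie} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).
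\bibitem{Rin} C. M. Ringel, \emph{Hall polynomials for the representation-finite hereditary algebras}, Adv. Math. 84 (1990).
\bibitem{Sai} K. Saito, \emph{Towards a categorical construction of Lie algebras}, Adv. Stud. Pure Math. 50 (2008).
\bibitem{SY} K. Saito and D. Yoshii, \emph{Extended affine root system IV}, Publ. RIMS 36 (2000).
\bibitem{XXZ} J. Xiao, F. Xu and G. Zhang, \emph{Derived categories and Lie algebras}, arXiv:math/0604564.
\end{thebibliography}

\end{document}
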